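\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newcommand{\wt}{\widetilde}
\newcommand{\BA}{\mathbb A}\newcommand{\BC}{\mathbb C}
\newcommand{\SL}{\mathrm{SL}}\newcommand{\GL}{\mathrm{GL}}\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\CZ}{\mathcal Z}\newcommand{\CL}{\mathcal L}\newcommand{\CO}{\mathcal O}
\newcommand{\CS}{\mathcal S}\newcommand{\CH}{\mathcal H}\newcommand{\bx}{\mathbf x}
\newcommand{\diag}{\mathrm{diag}}\renewcommand{\Re}{\mathrm{Re}}
\newcommand{\hf}{\tfrac12}
\newcommand{\sm}[1]{\left(\begin{smallmatrix}#1\end{smallmatrix}\right)}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}\newtheorem{prop}[thm]{Proposition}\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\title[Local factors of an integral on $G_2$]{On the local factors of a Rankin-Selberg integral on $G_2$ for $\wt\SL_2\times\GL_2$}
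\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Q.~Zhang constructed a Rankin-Selberg integral on $G_2$ for $\wt\SL_2\times\GL_2$ and computed it at the unramified places. We determine its local factors for all irreducible generic representations over all local fields of characteristic not $2$. The functional equation has the Artin $\gamma$-factor, and the greatest common divisor is the Langlands $L$-factor. Hence a single global integral equals the complete $L$-function. As an application, we find all cuspidal representations of $\wt\SL_2$ which have a non-zero Fourier-Jacobi period against certain residual representations of $G_2$.
\end{abstract}
\maketitle

\section{Introduction}

Let $k$ be a global field of characteristic different from $2$, let $\BA$ be its adele ring and let $\psi$ be a nontrivial character of $k\backslash\BA$. Let $\wt\pi$ and $\tau$ be irreducible unitary cuspidal representations of $\wt\SL_2(\BA)$ and $\GL_2(\BA)$, with $\wt\pi$ genuine. For $\wt\varphi\in\wt\pi$, Zhang \cite{Zh} studied the integral
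$$I(\wt\varphi,\phi,f_s)=\int_{\SL_2(k)\backslash\SL_2(\BA)}\int_{V(k)\backslash V(\BA)}\wt\varphi(g)\wt\theta_\phi(vg)E(vg,f_s)\,dv\,dg.$$
Here $V\subset G_2$ is the three-step unipotent radical and $\wt\theta_\phi$ is the theta series of $\phi\in\CS(\BA)$. The Eisenstein series is attached to $I(s,\tau)$, the normalized induction of $\tau\otimes|\det|^s$ from the Heisenberg parabolic subgroup. (Our $s$ is $3s-3/2$ in the notation of \cite{Zh}.) The main theorem of \cite{Zh} says that the integral is a product of local integrals $\CZ(W,\phi,f_s)$, and that for unramified data $\CZ=\CL(s)/b(s,\tau)$, where
\begin{align*}
\CL(s)&=L(s+\hf,\sigma\otimes\tau)\,L(2s+\hf,\sigma\otimes\omega_\tau),\\
b(s,\tau)&=L(s+1,\tau)\,L(2s+1,\omega_\tau)\,L(3s+1,\tau\otimes\omega_\tau).
\end{align*}
Here $\omega_\tau$ is the central character of $\tau$, and $\sigma$ is the $L$-parameter of $\wt\pi$ relative to $\psi^{-1}$. This choice absorbs the quadratic twist in \cite{Zh}. At the other places, \cite[\S5]{Zh} states only convergence, meromorphic continuation and non-vanishing, and omits the proofs.

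In this paper we treat every place. Let $F$ be a local field. Let $\CO$ be $\BC[q^s,q^{-s}]$ if $F$ is non-archimedean with residue field of order $q$, and the ring of entire functions otherwise. Let $M^*(s):I(s,\tau)\to I(-s,\tau^\vee)$ be the normalized intertwining operator \eqref{eq:M}, and let $z(\wt\pi)=\pm1$ be the central sign of $\wt\pi$. A \emph{good section} is a sum of images of holomorphic sections under normalized intertwining operators; see \S\ref{sec:good}. All $L$- and $\gamma$-factors are those of representations of the Weil-Deligne group. We prove the following.

\begin{thm}\label{thm:main}
Let $F$ be any local field of characteristic not $2$. Let $\wt\pi$ be an irreducible genuine $\psi^{-1}$-generic representation of $\wt\SL_2(F)$ and let $\tau$ be an irreducible generic representation of $\GL_2(F)$. Let $W$ be a Whittaker function of $\wt\pi$ and let $\phi\in\CS(F)$.
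\begin{enumerate}
\item For every holomorphic section $f_s$, we have $\CZ(W,\phi,f_s)\in\CL(s)\CO$.
\item We have
$$\CZ(W,\phi,M^*(s)f_s)=z(\wt\pi)\,\omega_\tau(2)|2|^{2s}\,\gamma(s+\hf,\sigma\otimes\tau,\psi)\,\gamma(2s+\hf,\sigma\otimes\omega_\tau,\psi)\,\CZ(W,\phi,f_s).$$
\item If $W\ne0$ and $\phi\neq0$, then $\{\CZ(W,\phi,f_s): f_s\text{ good}\}=\CL(s)\CO$. When $\tau$ is unitary or essentially square-integrable, the sections $f_s+M^*(-s)f'_{-s}$ with $f,f'$ holomorphic suffice.
\end{enumerate}
\end{thm}

\begin{cor}\label{cor:global}
In the global setting, assume that $\wt\pi$ is $\psi^{-1}$-generic and that $\wt\varphi,\phi$ are non-zero and factorizable. Let $\CL(s)$ denote the product over all places. Then $I(\wt\varphi,\phi,f_s)/\CL(s)$ extends to an entire function for every factorizable good section $f_s$, and there is such a section with $I(\wt\varphi,\phi,f_s)=\CL(s)$.
\end{cor}

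The three parts of the theorem are proved in Sections 3, 4 and 5. As an application, we consider the periods of the residues of $E(g,f_s)$ at $s=\hf$. Zhang showed that they do not vanish when $\sigma\cong\tau$. Theorem \ref{thm:period} gives a necessary and sufficient condition, in which one more family appears: the elementary theta functions.

Good sections are due to Piatetski-Shapiro and Rallis \cite{PR}, and Ikeda \cite{Ik} used all the normalized intertwining operators to define them. For the $p$-adic integrals on $\mathrm{SO}_{2l}\times\GL_n$, Kaplan \cite{K1} identified the greatest common divisor for tempered representations, under a hypothesis on the intertwining operator, and bounded it in general. He also determined the $\gamma$-factors \cite{K2} of the symplectic and metaplectic integrals of \cite{GRS}. Theorem \ref{thm:main} requires no temperedness and includes the archimedean fields. Fourier-Jacobi periods on $G_2$ go back to Ginzburg \cite{Gi}. They were studied locally in \cite{GS}, and for degenerate Eisenstein series in \cite{KY}. Our Lemma \ref{lem:smooth} is a form of the familiar exchange of roots. The proof of (2) uses Waldspurger's theta lift in rank one and a global argument in the manner of Shahidi \cite{Sh}.

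\section{The group $G_2$ and the local data}

Let $F$ be a local field of characteristic not $2$ and $\psi$ a nontrivial character of $F$. Put $\psi_c(x)=\psi(cx)$. We use the self-dual measure on $F$ and $d^\times a=da/|a|$. Let $\nu=|\cdot|$. For a character $\eta$ of $F^\times$, define $e(\eta)$ by $|\eta|=\nu^{e(\eta)}$. A \emph{monomial} $a^j$ means $a^j$ with $j\ge0$ if $F=\mathbb R$, means $a^{j_1}\bar a^{j_2}$ with $j_1,j_2\geq 0$ if $F=\BC$, and means $1$ otherwise. Archimedean representations are smooth Fr\'echet representations of moderate growth. For non-archimedean $F$, smooth means locally constant, rapidly decreasing means eventually zero, and continuity statements can be ignored.

\subsection{Roots and subgroups}
We keep the root elements $\bx_\gamma(r)$ and Weyl elements $w_\alpha,w_\beta$ of \cite[\S2]{Zh}, with $\alpha$ short and $\beta$ long. The torus element $h(a,b)$ satisfies $\alpha(h(a,b))=b$ and $\beta(h(a,b))=a/b$. Let $P=MV$ and $P'=M'V'$ be the standard maximal parabolic subgroups with $U_\beta\subset M$ and $U_\alpha\subset M'$. Write $w=\sm{&1\\-1&}$, $n(b)=\sm{1&b\\&1}$, $\bar n(b)=\sm{1&\\b&1}$ and $t(a)=\diag(a,a^{-1})$. We embed $\SL_2$ in $M$ by $n(b)=\bx_\beta(b)$, $t(a)=h(a,a^{-1})$, and write $N=U_\beta$. We identify $M'$ with $\GL_2$ by $\bx_\alpha(r)\mapsto n(r)$, $h(a,b)\mapsto\diag(ab,a)$. Let $Z$ be the abelian group of elements
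$$z=\bx_{2\alpha+\beta}(r_3)\bx_{3\alpha+\beta}(r_4)\bx_{3\alpha+2\beta}(r_5),\qquad\text{and put }\psi(z)=\psi(r_3).$$

The element $\delta=w_\beta w_\alpha$ and its square act on the roots as follows:
\begin{equation}\label{eq:table}
\begin{array}{c|cccccc}
&\alpha&\beta&\alpha+\beta&2\alpha+\beta&3\alpha+\beta&3\alpha+2\beta\\\hline
\delta&-\alpha-\beta&3\alpha+2\beta&2\alpha+\beta&\alpha&-\beta&3\alpha+\beta\\
\delta^2&-2\alpha-\beta&3\alpha+\beta&\alpha&-\alpha-\beta&-3\alpha-2\beta&-\beta
\end{array}
\end{equation}
Conjugation by $\delta^2$ takes $\bx_{\alpha+\beta}(r)$, $t(a)$, $h(1,b)$ to $\bx_\alpha(r)$, $h(1,a)$, $h(b^{-1},1)$. By \cite[9.3.5]{Sp}, $w_1=\delta^2w_\beta$ centralizes $U_{\pm\alpha}$ and $w_2=w_\alpha\delta^2$ centralizes $U_{\pm\beta}$. We also have
\begin{equation}\label{eq:bruhat}
w_\beta\bx_\beta(-t^{-1})=\bx_\beta(t)h(t,t^{-1})\bx_{-\beta}(-t).
\end{equation}

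\subsection{The Weil representation}
The group $\wt\SL_2\ltimes V$ acts on $\CS(F)$ by $\omega_\psi$. The elements $\bx_\alpha(r)$, $\bx_{\alpha+\beta}(r)$, $z$, $n(b)$, $t(a)$ take $\phi(x)$ to
$$\phi(x+r),\quad\psi(-2rx)\phi(x),\quad\psi(z)\phi(x),\quad\psi(bx^2)\phi(x),\quad|a|^{1/2}\mu_\psi(a)\phi(ax)$$
respectively, where $\mu_\psi$ is the genuine character given by the Weil index.

\subsection{Representations of $\GL_2$}\label{sec:gl2}
We allow $\tau$ to be irreducible generic, or a possibly reducible principal series $\chi_1\times\chi_2$ with parameter $\chi_1\oplus\chi_2$. Let $\lambda$ be a non-zero $\psi_2$-Whittaker functional on $\tau$. For a principal series we take the Jacquet integral $\int v(wn(r))\psi(-2r)dr$, continued in $\chi_1,\chi_2$. Put
$$K_v(b)=\lambda(\tau(\diag(b,1))v),\qquad\zeta(v,\eta)=\int K_v(b)\eta(b)d^\times b.$$
We use the following facts from \cite{JL,J}.
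\begin{itemize}
\item $K_v$ has moderate growth at $0$ and is rapidly decreasing at $\infty$, continuously in $v$. Every element of $C_c^\infty(F^\times)$ is some $K_v$.
\item $\zeta(v,\eta)/L(\hf,\tau\otimes\eta)$ is entire in $\eta$ and continuous in $v$. These functions have no common zero if $\tau$ is \emph{standard}, that is, if $\tau$ is irreducible or $e(\chi_1)\ge e(\chi_2)$.
\item $\zeta(\tau(w)v,\omega_\tau^{-1}\eta^{-1})=\gamma(\hf,\tau\otimes\eta,\psi_2)\zeta(v,\eta)$.
\end{itemize}

A section of $I(s,\tau)$ satisfies $f_s(v'mg)=|\det m|^{s+3/2}\tau(m)f_s(g)$. We put $W_{f_s}(g)=\lambda(f_s(g))$ and write $gf$ for right translation. A section is \emph{holomorphic} if its restriction to a maximal compact subgroup is entire in $s$ (a Laurent polynomial in $q^{-s}$ for non-archimedean $F$). Let $\CH$ be the space of holomorphic sections. For archimedean $F$, it is a smooth Fr\'echet representation of $G_2$ of moderate growth, for the topology of locally uniform convergence in $s$.

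We realize $\tau^\vee$ as $\tau\otimes\omega_\tau^{-1}$, on the same space and with the same $\lambda$, and set
\begin{equation}\label{eq:M}
M^*(s)f_s(g)=\gamma(s,\tau,\psi)\gamma(2s,\omega_\tau,\psi)\gamma(3s,\tau\otimes\omega_\tau,\psi)\int_{V'}f_s(w_1^{-1}vg)dv.
\end{equation}
With $\rho_s=\tau\nu^s\oplus\omega_\tau\nu^{2s}$, we have $\CL(s)=L(\hf,\sigma\otimes\rho_s)$.

\subsection{Representations of $\wt\SL_2$}\label{sec:mp}
Let $\wt I(\mu)$ be the principal series induced from $\mu_\psi^{-1}\mu$. Its Whittaker functions are the continued Jacquet integrals $W(g)=\int\wt h(w^{-1}n(b)g)\psi(b)db$. An irreducible $\psi^{-1}$-generic $\wt\pi$ and its parameter are of one of the following types \cite{W1,W2,MVW}.
\begin{itemize}
\item $\wt\pi$ is the Langlands quotient of $\wt I(\mu)$ with $e(\mu)\geq0$, and $\sigma=\mu\oplus\mu^{-1}$.
\item $\wt\pi$ is a square-integrable subrepresentation of $\wt I(\mu)$ with $e(\mu)>0$, and $\sigma$ is the discrete series contained in $\mu\times\mu^{-1}$.
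\item $\wt\pi$ is supercuspidal, and $\sigma$ is its big theta lift to $\PGL_2$, which is irreducible.
\end{itemize}
In the first two cases the Whittaker functions of $\wt\pi$ are among those of $\wt I(\mu)$, with equality in the first case, and $\sigma$ has the same twisted $\gamma$-factors as $\mu\oplus\mu^{-1}$. In Section 3 we also allow $\wt\pi=\wt I(\mu)$ for arbitrary $\mu$, with $\sigma=\mu\oplus\mu^{-1}$.

Put $W^\circ(a)=|a|^{-1}\mu_\psi(a)W(t(a))$. The central sign is defined by $W^\circ(-a)=z(\wt\pi)W^\circ(a)$. The function $W^\circ$ is rapidly decreasing at $\infty$. At $0$ it has an expansion over characters $\xi$ of $F^\times$,
\begin{equation}\label{eq:asym}
W^\circ(a)\sim\sum_\xi\sum_{0\le i<m(\xi)}c_{\xi,i}(W)\,\xi(a)\log^i|a|,
\end{equation}
where $m(\xi)$ is the order of the pole of $L(z,\sigma\otimes\xi^{-1})$ at $z=0$. The coefficients and remainder estimates are continuous in $W$, and the expansion is exact near $0$ for non-archimedean $F$. This is the usual asymptotic expansion of Whittaker functions (\cite[\S6]{CS}, \cite[15.2]{Wa}). For $\wt I(\mu)$ it can be read off from
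$$W^\circ(a)=\mu(a)^{-1}\int\wt h(w^{-1}n(b))\psi(a^2b)db.$$
The exponents are $\mu^{-1}a^j$ and $\mu a^j$, with a logarithm only where the two series meet. Only the second series occurs for the second type above, and neither occurs for the third. If $e(\mu)>0$, then $c_{\mu^{-1},0}$ is the standard intertwining integral, so it is non-zero on $\wt I(\mu)$.

We shall use one global fact \cite{W1,W2}. It comes from the Fourier expansion of the theta lift, whose computation is the same over function fields. If $\wt\pi$ is cuspidal and globally $\psi^{-1}$-generic, then its theta lift to $\PGL_2$ is non-zero. Either the lift is cuspidal, so that $\sigma=\otimes\sigma_v$ is a cuspidal automorphic representation, or $\wt\pi$ is a constituent of $\omega_{\psi^{-1}}$. In the latter case we call $\wt\pi$ \emph{elementary}; then $\sigma_v=\nu^{1/2}\oplus\nu^{-1/2}$ for almost all $v$.

\section{Poles of the local integral}

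By \cite[Theorem 3.1]{Zh}, the global integral vanishes unless $\wt\pi$ is $\psi^{-1}$-generic, and for factorizable data it is the product of the integrals
$$\CZ(W,\phi,f_s)=\int_{N\backslash\SL_2}\int_{U_{\alpha+\beta}\backslash V}W(g)\,\omega_\psi(vg)\phi(1)\,W_{f_s}(\delta^2vg)\,dv\,dg.$$
Write $v=z\bx_\alpha(r)$, use the Iwasawa decomposition of $g$, and conjugate $t(a)$ to the left. This gives
\begin{equation}\label{eq:Z0}
\CZ(W,\phi,f_s)=\int_{B_{\SL_2}\backslash\SL_2}\CZ_0(gW,\omega_\psi(g)\phi,gf_s)\,dg,
\end{equation}
where $B_{\SL_2}$ is the upper triangular Borel subgroup and
\begin{align*}
\CZ_0(W,\phi,f_s)&=\int_{F}\int_{F^\times}W^\circ(a)\phi(a+r)\Psi(a,\bx_\alpha(r)f_s)\,d^\times a\,dr,\\
\Psi(a,f_s)&=|a|^{-3/2}\int_ZW_{f_s}(h(1,a)\delta^2z)\psi(z)\,dz.
\end{align*}
The integral \eqref{eq:Z0} may be taken over a maximal compact subgroup $K$ of $\SL_2$, or over the elements $\bar n(y)$. For some constants $A$ and $c>0$, the integrand of $\Psi$ is $O(|a|^{\Re(s)}(|a|+|a|^{-1})^{A}\|z\|^{A-c\Re(s)})$ when $\Re(s)>0$. Hence all these integrals converge absolutely for $\Re(s)\gg0$.

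We compare $\Psi$ with its inner integral
$$B(a,f_s)=|a|^{-3/2}\int_FW_{f_s}(h(1,a)\delta^2\bx_{3\alpha+2\beta}(r))\,dr.$$

\begin{lem}\label{lem:smooth}
For $f\in\CH$, there is a smooth map $a\mapsto f^a\in\CH$, defined on a neighborhood of $\{a\in F:|a|\le1\}$, such that $\Psi(a,f_s)=B(a,f_s^a)$ for $0<|a|\le1$ and $\Re(s)\gg0$.
\end{lem}
\begin{proof}
By \eqref{eq:table}, the functional $B(a,\cdot)$ is invariant under $U_{-\alpha}$, $U_\beta$ and $U_{3\alpha+2\beta}$. It transforms by $\psi(2ar)$ under $\bx_{\alpha+\beta}(r)$, and by $\omega_\tau(b)^{-1}|b|^{-2s-2}$ under $h(1,b)$. With $x(r)=\bx_{2\alpha+\beta}(r_3)\bx_{3\alpha+\beta}(r_4)$, we have
$$\Psi(a,f_s)=\int_{F^2}B(a,x(r)f_s)\psi(r_3)\,dr.$$
For certain signs $\epsilon,\epsilon'$, the commutator relations give
$$x(r)\bx_{-\alpha}(c)\in\bx_{-\alpha}(c)\,U_\beta U_{3\alpha+2\beta}\,\bx_{\alpha+\beta}\big(\epsilon'(2cr_3+\epsilon c^2r_4)\big)\,x(r_3+\epsilon cr_4,r_4).$$
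Let $Q$ be the two-dimensional group of elements $u=\bx_{-\alpha}(c)h(1,b)$. Changing variables, we get
$$\Psi(a,uf_s)=\omega_\tau(b)^{-1}|b|^{1-2s}\int_{F^2}B(a,x(r)f_s)\psi(y_3r_3+y_4r_4)\,dr,$$
where $y_3=b(1+4\epsilon'ac)$ and $y_4=-\epsilon b^2c(1+2\epsilon'ac)$. The Jacobian of $u\mapsto(y_3,y_4)$ at the identity is $\pm1$ for every $a$, including $a=0$. So there is a neighborhood $Q_0$ of the identity on which this map is an open embedding for all $|a|\le2$.

By the Dixmier-Malliavin theorem \cite{DM}, which is trivial for non-archimedean $F$, we may assume that $f=\int\vartheta(u)uf'du$ with $f'\in\CH$ and $\vartheta\in C_c^\infty(Q_0)$. Put
$$\kappa_s(a,r)=\int_{Q_0}\vartheta(u)\omega_\tau(b)^{-1}|b|^{1-2s}\psi(y_3r_3+y_4r_4)\,du.$$
In the variables $(y_3,y_4)$, this is the Fourier transform of a test function which is smooth in $a$ and holomorphic in $s$. Thus $\kappa_s(a,\cdot)$ is a Schwartz function with the same dependence on $a$ and $s$. We take $f_s^a=\int\kappa_s(a,r)x(r)f'_s\,dr$.
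\end{proof}

\begin{lem}\label{lem:Psi}
Let $f\in\CH$.
\begin{enumerate}
\item For each $a$, $\Psi(a,f_s)\in\CO$. For $s$ in a compact set, it is rapidly decreasing as $|a|\to\infty$ and is $O(|a|^{-A})$ as $a\to0$, with $A$ independent of $f$.
\item Put $\widehat\Psi(\eta,f_s)=\int\Psi(a,f_s)\eta(a)d^\times a$. Then $\widehat\Psi(\eta,f_s)/L(\hf,\rho_s\otimes\eta)$ is entire in $(s,\eta)$. It is a Laurent polynomial for non-archimedean $F$.
\end{enumerate}
The bounds in (1) and the entire function in (2) are continuous in $f$.
\end{lem}
\begin{proof}
We first prove the same statements for $B$. We have $\delta^2\bx_{3\alpha+2\beta}(r)=w_\beta\bx_\beta(\pm r)w_\alpha\delta$. Choose $p_0,p_1\in C_c^\infty(F)$ with $p_0(r)+p_1(-1/r)=1$. By \eqref{eq:bruhat},
$$B(a,f_s)=|a|^sK_{v_s}(a)+|a|^s\int K_{v_s(t)}(a/t)\,\omega_\tau(t)|t|^{s+1/2}d^\times t,$$
where $v_s=\int p_0(r)f_s(w_\beta\bx_\beta(r)w_\alpha\delta)dr$ and $v_s(t)=p_1(t)f_s(\bx_{-\beta}(-t)w_\alpha\delta)$. Since $K_v(b)=O(|b|^{-A})$ for every large $A$, we get (1) for $B$. The Mellin transform of $B$ is
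$$\zeta(v_s,\eta\nu^s)+\int\zeta(v_s(t),\eta\nu^s)\,(\omega_\tau\eta)(t)|t|^{2s+1/2}d^\times t.$$
After division by $L(s+\hf,\tau\otimes\eta)$, the first term is entire and the second is the Tate integral of an entire family of test functions. This gives (2) for $B$.

Lemma \ref{lem:smooth} now gives (1) for $\Psi$ when $|a|\le1$. The bound is continuous in $f$ by the closed graph and uniform boundedness theorems. For $|a|\geq1$, the identity $\Psi(a,f_s)=|a|^{-3/2}\Psi(1,t(a)f_s)$ gives holomorphy and moderate growth. Rapid decrease follows from $\Psi(a,\bx_{\alpha+\beta}(r)f_s)=\psi(2ar)\Psi(a,f_s)$.

Expand $f^a$ in a Taylor series at $a=0$. Then $\Psi(a,f_s)$ is a finite sum $\sum_ja^jB(a,f_{j,s})$, up to an error of any prescribed order at $0$. Since $L(\hf,\rho_s\otimes\eta a^j)/L(\hf,\rho_s\otimes\eta)$ is entire, we get (2). Its continuity again follows from the closed graph theorem.
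\end{proof}

\begin{prop}\label{prop:entire}
For $f\in\CH$, the functions $\CZ_0^\natural=\CZ_0/\CL$ and $\CZ^\natural=\CZ/\CL$ lie in $\CO$ and depend continuously on $(W,\phi,f)$.
\end{prop}
\begin{proof}
By \eqref{eq:Z0} it suffices to treat $\CZ_0$. As $m(\xi a^j)\ge m(\xi)$, the function $W^\circ(a)\phi(a+r)$ has an expansion of the shape \eqref{eq:asym}, whose coefficients $c_{\xi,i}(r)$ are Schwartz functions. Fix a large disc in the $s$-plane and subtract enough terms of this expansion. The remainder is rapidly decreasing in $r$, vanishes to high order at $a=0$, and has moderate growth in $a$. By Lemma \ref{lem:Psi}(1) its contribution is holomorphic in the disc. So, up to a holomorphic function,
\begin{equation}\label{eq:polar}
\CZ_0(W,\phi,f_s)\equiv\sum_\xi\sum_{i<m(\xi)}\int_Fc_{\xi,i}(r)\,\frac{\partial^i}{\partial z^i}\widehat\Psi(\xi\nu^z,\bx_\alpha(r)f_s)\Big|_{z=0}dr,
\end{equation}
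where the sum is finite. Every term is continuous in the data, and is rational in $q^{-s}$ for non-archimedean $F$.

Fix $s_0$, and let $n(\xi)$ be the order of the pole of $L(z+\hf,\rho_{s_0}\otimes\xi)$ at $z=0$. By Lemma \ref{lem:Psi}(2), the terms indexed by $\xi$ are holomorphic at $s_0$ if $n(\xi)=0$. Otherwise their pole has order at most $m(\xi)+n(\xi)-1\le m(\xi)n(\xi)$.

For irreducible representations $\rho,\rho'$ of the Weil-Deligne group, $L(z,\rho)$ has only simple poles. Moreover, if $L(z,\rho)$ and $L(z,\rho')$ have a pole at $0$, then so does $L(z,\rho\otimes\rho')$. Both facts are immediate from the formulas for these factors. Apply them to the summands of $\sigma\otimes\xi^{-1}$ and $\rho_{s_0}\otimes\xi\nu^{1/2}$. We find that $\CL$ has a pole of order at least $m(\xi)n(\xi)$ at $s_0$.
\end{proof}

This proves Theorem \ref{thm:main}(1). By $\CO$-linearity, the value of $\CZ^\natural$ at $s_0$ depends on $f$ only through $f_{s_0}$.

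\begin{rmk}\label{rmk:joint}
Let $\tau=\chi_1\times\chi_2$, or $\wt\pi=\wt I(\mu)$, or both, vary with holomorphic data. Then $\CZ^\natural$ is entire in $s$ for fixed $\chi_1,\chi_2,\mu$. Locally in these parameters, it is jointly holomorphic for $\Re(s)\gg0$. By Hartogs' lemma \cite[Lemma 2.2.11]{Ho}, it is jointly holomorphic everywhere.
\end{rmk}

\section{The local functional equation}

From now on $\wt\pi$ is irreducible.

\subsection{Rank one}
Let $I(\eta)$ be the normalized principal series of $\SL_2$. Define $\mathcal N:I(\eta)\to I(\eta^{-1})$ by
$$\mathcal Nh(g)=\gamma(0,\eta,\psi)\int h(w^{-1}n(x)g)dx.$$
For $\Phi\in\CS(F^2)$, put
$$h_{\Phi,\eta}(g)=\int\Phi((0,t)g)\eta(t)|t|d^\times t,\qquad\widehat\Phi(z,u)=\int\Phi(z',u')\psi(uz'-u'z)dz'du'.$$
Every element of $I(\eta)$ is $h_{\Phi,\eta}$ for some $\Phi$ compactly supported away from $0$. Tate's functional equation gives $\mathcal Nh_{\Phi,\eta}=h_{\widehat\Phi,\eta^{-1}}$. In particular $\mathcal N^2=1$.

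Let $J(h)=\int h(wn(x))\psi(-2x)dx$ and $\Phi^\sharp(z,y)=\int\Phi(z,u)\psi(uy)du$. Then
$$J(h_{\Phi,\eta})=\eta(-1)\int\Phi^\sharp(t,-2/t)\eta(t)d^\times t,\qquad\widehat\Phi^\sharp(z,y)=\Phi^\sharp(-y,-z).$$
The substitution $t\mapsto2/t$ yields
\begin{equation}\label{eq:Jac}
J(\mathcal Nh)=\eta(2)^{-1}J(h).
\end{equation}

Next consider Shimura's integral
$$\ell(W,\phi,h)=\int_{N\backslash\SL_2}W(g)\,\omega_\psi(g)\phi(1)\,h(g)\,dg=\int_Kh(k)\int(kW)^\circ(a)\,\omega_\psi(k)\phi(a)\,\eta(a)|a|^{1/2}d^\times a\,dk.$$
By \eqref{eq:asym}, $\ell/L(\hf,\sigma\otimes\eta)$ is entire in $\eta$ and continuous in the data.

\begin{lem}\label{lem:rank1}
We have $\ell(W,\phi,\mathcal Nh)=z(\wt\pi)\eta(4)\gamma(\hf,\sigma\otimes\eta,\psi)\,\ell(W,\phi,h)$.
\end{lem}
This is classical (see \cite{W1,K2}). We include a proof because we need the exact constant.
\begin{proof}
Let $\Omega$ be the Weil representation of $\wt\SL_2\times\PGL_2$ for the form $x^2+yz$. It acts on Schwartz functions $\Xi(x,y,z)$ of $X=\sm{x&y\\z&-x}$, with $m\in\PGL_2$ acting through $X\mapsto m^{-1}Xm$. The transform $\int\Xi(x,y,z)\psi(uy)dy$ identifies $\Omega$ with $\omega_\psi\otimes\CS(F^2)$, where $\SL_2$ acts on $(z,u)$ by right multiplication. Put
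$$\Lambda(\Xi)=\int\Xi(1,y,0)\psi(y)dy,\qquad W^\theta(m)=\int_{N\backslash\SL_2}W(g)\Lambda(\Omega(g,m)\Xi)\,dg.$$
The integral converges because $\Lambda(\Omega(t(a))\Xi)$ decreases rapidly at $0$ and $\infty$. We have $W^\theta(n(c)m)=\psi(-2c)W^\theta(m)$.

If $\wt\pi$ is supercuspidal, then $W^\theta$ is a Whittaker function of $\sigma$, by the definition of $\sigma$. Suppose instead that $W$ comes from $\wt h\in\wt I(\mu)$ with $e(\mu)>0$. For a constant $C$, we have $\Lambda(\Omega(w)\Xi)=C\int\Xi(x,y,-1)\psi(2x)dx\,dy$. Unfold the Jacquet integral, and then integrate over $N$ by Fourier inversion. This gives
$$W^\theta(1)=C\int_{N\backslash\SL_2}\wt h(g)\int\Omega(g)\Xi(x,x^2,-1)\psi(2x)\,dx\,dg=C\int v(wn(x))\psi(2x)\,dx,$$
where $v(m)=\int_{N\backslash\SL_2}\wt h(g)\,\Omega(g,m)\Xi(0,1,0)\,dg$. The last integral converges for $e(\mu)>-\hf$ and lies in $\mu\times\mu^{-1}$. So $W^\theta$ is a Whittaker function of $\mu\times\mu^{-1}$, and by continuation the same holds when $e(\mu)=0$.

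In every case, therefore, $W^\theta$ satisfies the Jacquet-Langlands functional equation with the factor $\gamma(\hf,\sigma\otimes\eta,\psi_{-2})=\eta(4)\gamma(\hf,\sigma\otimes\eta,\psi)$. If $\Xi$ corresponds to $\phi\otimes\Phi$, then
$$\int W^\theta(\diag(t,1))\eta(t)d^\times t=\ell(W,\phi,h_{\Phi,\eta}).$$
The element $\sm{&1\\1&}=\diag(1,-1)w$ takes $\phi\otimes\Phi$ to $\phi^-\otimes\widehat\Phi$, where $\phi^-(x)=\phi(-x)$. Hence $\ell(W,\phi^-,\mathcal Nh)=\eta(-4)\gamma(\hf,\sigma\otimes\eta,\psi)\ell(W,\phi,h)$. Finally, the substitution $a\mapsto-a$ shows that replacing $\phi$ by $\phi^-$ multiplies $\ell$ by $z(\wt\pi)\eta(-1)$.
\end{proof}

\subsection{Principal series}\label{sec:ps}
For $\chi=(\chi_1,\chi_2)$, let $I(\chi)=I(0,\chi_1\times\chi_2)$. This is the principal series of $G_2$ induced from $h(a,b)\mapsto\chi_1(ab)\chi_2(a)$. Let $\CZ_\chi$ be the local integral on it, with $W,\phi$ suppressed. By Remark \ref{rmk:joint},
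$$\CZ_\chi^\natural=\CZ_\chi/L(\hf,\sigma\otimes(\chi_1\oplus\chi_2\oplus\chi_1\chi_2))$$
is entire in $\chi$. We have $s_\alpha\chi=(\chi_2,\chi_1)$ and $s_\beta\chi=(\chi_1\chi_2,\chi_2^{-1})$. The operator $\mathcal N$ for the two simple roots, with $\eta=\chi_1/\chi_2$ and $\eta=\chi_2$ respectively, induces operators $\mathcal N_\alpha$ and $\mathcal N_\beta$ on $I(\chi)$.

\begin{lem}\label{lem:simple}
As meromorphic functions of $\chi$,
$$\CZ_{s_\alpha\chi}\circ\mathcal N_\alpha=(\chi_2/\chi_1)(2)\,\CZ_\chi,\qquad\CZ_{s_\beta\chi}\circ\mathcal N_\beta=z(\wt\pi)\chi_2(4)\gamma(\hf,\sigma\otimes\chi_2,\psi)\,\CZ_\chi.$$
\end{lem}
\begin{proof}
The first identity follows from \eqref{eq:Jac}. For $e(\chi_1)>e(\chi_2)\gg0$, insert the Jacquet integral in place of $W_f$. Its variable supplies the missing integration over $U_{\alpha+\beta}$. As $w_2$ commutes with $\SL_2$, we obtain the absolutely convergent expression
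\begin{equation}\label{eq:V}
\CZ_\chi(f)=\int_V\ell(W,\omega_\psi(v)\phi,h_v)\,dv,\qquad h_v(g)=f(gw_2v)\in I(\chi_2).
\end{equation}
Let $\chi_2$ range over a compact set. By \eqref{eq:asym}, the integrand divided by $L(\hf,\sigma\otimes\chi_2)$ is $O(\|v\|^A\sup_K|h_v|)$ for some $A$. For non-archimedean $F$, use here that $\omega_\psi(kv)\phi$ is bounded and is constant on a ball about $0$ of radius $\gg\|v\|^{-1}$. The Iwasawa decomposition for $P$ gives $\sup_K|h_v|=O(\|v\|^{A'-c\,e(\chi_1)})$ with $c>0$. So \eqref{eq:V} remains valid for $\chi_2$ in any compact set, provided that $e(\chi_1)$ is large. In such a region it applies to both $\chi$ and $s_\beta\chi$, and $\mathcal N_\beta$ replaces $h_v$ by $\mathcal Nh_v$. Now use Lemma \ref{lem:rank1}.
\end{proof}

Apply $s_\beta,s_\alpha,s_\beta,s_\alpha,s_\beta$ successively to $\chi=\chi^{(0)}$. Call the results $\chi^{(1)},\dots,\chi^{(5)}=(\chi_2^{-1},\chi_1^{-1})$, and let $\mathcal N_j:I(\chi)\to I(\chi^{(j)})$ be the composite operators, with $\mathcal N_0=1$. The five characters $\eta$ which occur are
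$$\chi_2,\quad\chi_1\chi_2^2,\quad\chi_1\chi_2,\quad\chi_1^2\chi_2,\quad\chi_1.$$
Hence $\mathcal N_5$ is the operator \eqref{eq:M}. The constants in Lemma \ref{lem:simple} multiply to
$$z(\wt\pi)^3(\chi_1\chi_2)(4)^2(\chi_1\chi_2)(2)^{-3}=z(\wt\pi)(\chi_1\chi_2)(2).$$
Replacing $\chi_i$ by $\chi_i\nu^s$, we get Theorem \ref{thm:main}(2) for principal series. A generic $\tau$ which is not supercuspidal embeds in a principal series, compatibly with $\lambda$ and with all the $\gamma$-factors. So (2) holds for every such $\tau$, and in particular for archimedean $F$.

\subsection{Supercuspidal representations}
Let $\tau$ be supercuspidal. After an unramified twist, there are a global field $k$ with $k_{v_0}=F$ and a unitary cuspidal representation $\mathcal T$ of $\GL_2(\BA)$ such that $\mathcal T_{v_0}=\tau$ and no other component is supercuspidal (\cite[Proposition 5.1]{Sh}, \cite[Theorem 1.1]{GL}). Conjugation by $h(c,1)$ takes $\omega_\psi$ to $\omega_{\psi_c}$. It shows that, for $c$ close to $1$, the assertions for $\psi$ and $\psi_c$ are equivalent. So we may assume that $\psi$ is a component of a character of $k\backslash\BA$, which we also call $\psi$.

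Say that $\wt\pi$ \emph{occurs} if it is the component at $v_0$ of a non-elementary, $\psi^{-1}$-generic cuspidal representation. Assume first that $\wt\pi$ occurs. Take factorizable data, unramified outside a large finite set $S$ and finite under the maximal compact subgroups. By the Gindikin-Karpelevich formula and the functional equations of the factors of $b$, the global intertwining operator takes $b^S(s,\mathcal T)f_s$ to
$$b^S(-s,\mathcal T^\vee)\bigotimes_{v\in S}M_v^*(s)f_{s,v}\bigotimes_{v\notin S}f^0_{-s,v},$$
where $f^0$ denotes the normalized spherical section. The functional equation of the Eisenstein series and the main theorem of \cite{Zh} then give
$$L^S(\hf,\sigma\otimes\rho_s)\prod_{v\in S}\CZ_v(f_{s,v})=L^S(\hf,\sigma\otimes\rho_s^\vee)\prod_{v\in S}\CZ_v(M_v^*(s)f_{s,v}).$$
The global $\sigma$ is cuspidal, so the ratio of the two partial $L$-functions is $\prod_{v\in S}\gamma(\hf,\sigma_v\otimes\rho_{s,v},\psi_v)$. The product over $S$ of the constants $z(\wt\pi_v)\omega_{\mathcal T_v}(2)|2|_v^{2s}$ is $1$. At each $v\ne v_0$ we know (2), and we can arrange that $\CZ_v\not\equiv0$ by the direct computation \eqref{eq:open} below and density. Thus (2) holds at $v_0$.

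To see which $\wt\pi$ occur, we use Poincar\'e series. Let $\xi\neq0$ be a smooth genuine function on $\wt\SL_2(F)$, compactly supported modulo $N$, with $\xi(n(b)g)=\psi(b)\xi(g)$. Extend it to a factorizable function of the same kind on $\wt\SL_2(\BA)$. At a second finite place, use the conjugate of a Whittaker function of a supercuspidal representation not contained in $\omega_{\psi^{-1}}$. At a third place, use a function supported very close to $N$. Sum over $N(k)\backslash\SL_2(k)=k^2\setminus\{0\}$. The sum is cuspidal. It is non-zero because $k^2$ is discrete in $\BA^2$, so that only one term contributes at a suitable point. Pairing it with cusp forms and unfolding, we find that $\int_{N\backslash\SL_2}W\xi\ne0$ for a Whittaker function $W$ of some representation which occurs.

Taking for $\xi$ the conjugate of a supercuspidal Whittaker function, we see that every generic supercuspidal $\wt\pi$ occurs. Now let $\mu$ run through the unramified twists of a given character. Then a constituent of $\wt I(\mu)$ occurs for infinitely many $\mu$. Otherwise, some element of the Bernstein center \cite{BD} would kill all representations which occur, without killing some $\wt I(\mu')$. Applying its adjoint to a function $\xi$ which pairs non-trivially with $\wt I(\mu')$, we would contradict the previous paragraph. By unitarity these $\mu$ lie in a compact set, and $\wt I(\mu)$ is irreducible for all but finitely many of them. By Remark \ref{rmk:joint}, (2) holds for the Whittaker functions of every $\wt I(\mu)$. This proves Theorem \ref{thm:main}(2).

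\section{Ramified and archimedean calculation}

\subsection{Non-vanishing}
Call $\rho_{s_0}$ \emph{positive} if each of its irreducible summands is a tempered parameter twisted by $\nu^e$ with $e>-\hf$.

\begin{prop}\label{prop:nonzero}
If $\tau$ is standard and $\rho_{s_0}$ is positive, then $\CZ^\natural(W,\phi,f_s)$ is non-zero at $s_0$ for some $W$, $\phi$ and $f\in\CH$.
\end{prop}
\begin{proof}
Let $\bar V'$ be opposite to $V'$. By \eqref{eq:table}, $\delta^{-2}\bar V'\delta^2=ZU_\alpha U_{-\beta}$. Consider first the sections supported in $P'\bar V'\delta^2$ with
$$f_s(\delta^2z\bx_\alpha(r)\bar n(y))=\Phi_1(z)\Phi_2(r,y)v,$$
where $\Phi_1,\Phi_2$ are test functions and $\int\Phi_1\psi=1$. For these,
\begin{equation}\label{eq:open}
\CZ=\int H(a)K_v(a)|a|^sd^\times a,\qquad H(a)=\int\Phi_2(r,y)\,(\bar n(y)W)^\circ(a)\,\omega_\psi(\bar n(y))\phi(a+r)\,dr\,dy.
\end{equation}
Taking $H\ne0$ and a suitable $K_v\in C_c^\infty(F^\times)$, we get an entire function which is non-zero at $s_0$. This settles the case where $\CL$ is finite at $s_0$.

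Assume that $\CL$ has a pole at $s_0$. By positivity, $\sigma=\mu\oplus\mu^{-1}$ with $e(\mu)>0$, and the factors $L(\hf,\rho_s\otimes\mu a^j)$ are finite at $s_0$. So only the exponents $\xi=\mu^{-1}a^j$ with $m(\xi)=1$ can contribute poles to \eqref{eq:polar}. Let $d$ be the order of the pole of $L(s+\hf,\tau\otimes\mu^{-1})$ at $s_0$. Write $c=c_{\mu^{-1},0}$, and choose $W,\phi$ with $c(W)\phi(0)\ne0$.

\emph{Case 1: $L(2s+\hf,\omega_\tau\mu^{-1})$ is finite at $s_0$.} We need a pole of order $d$. Take $\Phi_2\ge0$ supported near $(0,0)$, so that $\mu^{-1}$ occurs in the expansion of $H$. The polar part of \eqref{eq:open} is that of a finite linear combination of the functions $\zeta(v,\xi\nu^s)$. As $\tau$ is standard, we can choose $v$ so that $\zeta(v,\mu^{-1}\nu^s)$ has a pole of order $d$. Replacing $v$ by $\int\vartheta(b)\tau(\diag(b^{-1},1))v\,d^\times b$, with $\vartheta\in C_c^\infty(F^\times)$, multiplies $\zeta(v,\eta)$ by $\int\vartheta\eta$. Choose this multiplier to be non-zero at $\mu^{-1}\nu^{s_0}$ and to vanish to order $d$ at the other points $\xi\nu^{s_0}$. Then $\CZ$ has a pole of order $d$.

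\emph{Case 2: $\mu=\omega_\tau\nu^{2s_0+1/2}a^n$ for a monomial $a^n$.} We need a pole of order $d+1$. The coordinate $p:\bar V'\to F$ along $U_{-3\alpha-\beta}$ is a homomorphism. Take $f_s$ supported in $P'\bar V'\delta$, with
$$f_s(u\delta)=p(u)^n\Phi(u)v,\qquad\Phi\in C_c^\infty(\bar V'),\quad K_v\in C_c^\infty(F^\times),\quad K_v(\pm\hf)\neq0.$$
By \eqref{eq:table}, $\delta^2z=w_\beta\bx_\beta(\pm r_5)w_\alpha\bx_\alpha(\pm r_3)\bx_{-\beta}(\pm r_4)\delta$. Define $u(t,r)\in\bar V'$ by
$$\bx_{-\beta}(-t)w_\alpha\bx_\alpha(r)=w_\alpha\bx_\alpha(r)u(t,r).$$
It is polynomial in $(t,r)$, and $u(0,r)=1$. Its coordinates modulo the center of $\bar V'$ are $p(u)=\pm t$, $\pm tr$, $\pm tr^2$ and $\pm tr^3$. Put $\Phi'(u)=\int\Phi(u\bx_{-\beta}(r_4))dr_4$. By \eqref{eq:bruhat},
$$\Psi(a,f_s)=\pm|a|^s\iint K_{\tau(wn(r))v}(a/t)\,\Phi'(u(t,r))\,\psi(\pm r)\,t^n\omega_\tau(t)|t|^{s+1/2}\,dr\,d^\times t.$$
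On the support of the integrand we have $|t|\ll(1+|r|)^{-2}$. For fixed $\eta$ and $\Re(s)\gg0$, we also have $\int|K_{\tau(wn(r))v}\,\eta\nu^s|\,d^\times b\ll(1+|r|)^{2\Re(s)+A}$, with $A$ independent of $s$. So we may take the Mellin transform under the integral sign. The functional equation of \S\ref{sec:gl2} then gives
\begin{equation}\label{eq:middle}
\widehat\Psi(\eta,f_s)=\pm\gamma(s+\hf,\tau\otimes\eta,\psi_2)^{-1}\int G(t)\,t^n(\omega_\tau\eta)(t)|t|^{2s+1/2}d^\times t,
\end{equation}
where
$$G(t)=\int\Phi'(u(t,r))\psi(\pm r)\left(\int K_v(b)\psi(2br)(\omega_\tau\eta\nu^s)^{-1}(b)\,d^\times b\right)dr.$$
The inner integral is a Schwartz function of $r$. Hence $G\in C_c^\infty(F)$, and $G$ is entire in $(s,\eta)$. By Fourier inversion, $G(0)$ is $\Phi'(1)$ times a nowhere vanishing function of $(s,\eta)$.

Let $\eta=\mu^{-1}a^j$ with $a^j\ne1$. Then the integral in \eqref{eq:middle} converges at $s_0$, and $\widehat\Psi(\eta,f_s)$ has a pole of order at most $d$. Now let $\eta=\mu^{-1}$. The integral is $\int G(t)|t|^{2(s-s_0)}d^\times t$, whose residue at $s_0$ is a non-zero multiple of $\Phi'(1)$. The inverse $\gamma$-factor has a pole of exact order $d$, because its denominator at $s_0$,
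$$L(\hf-s_0,\tau^\vee\otimes\mu)=L(1+s_0,\tau\otimes a^n),$$
is finite by positivity.

By \eqref{eq:table}, replacing $f$ by $\bx_\alpha(r)\bar n(y)f$ amounts to translating $\Phi$ on the right by $u_{r,y}=\bx_{-\alpha-\beta}(\pm r)\bx_{-3\alpha-2\beta}(\pm y)$. This element lies in the kernel of $p$ and commutes with $U_{-\beta}$. So \eqref{eq:polar} and \eqref{eq:middle} compute $\CZ_0^\natural$ at $s_0$ for every translate of the data by $\bar n(y)$. By Proposition \ref{prop:entire}, \eqref{eq:Z0} holds for $\CZ^\natural$ and $\CZ^\natural_0$ at $s_0$. For a constant $C\neq0$, we obtain
$$\CZ^\natural(W,\phi,f_s)\big|_{s=s_0}=C\iint c(\bar n(y)W)\,\omega_\psi(\bar n(y))\phi(r)\,\Phi'(u_{r,y})\,dr\,dy.$$
This is non-zero when $\Phi\geq0$ is supported near $1$ and $\Phi(1)>0$.
\end{proof}

\subsection{Good sections}\label{sec:good}
Let $\tau$ be irreducible generic. If $\tau$ is essentially square-integrable, a \emph{good section} is one of the form $f_s+M^*(-s)f'_{-s}$, with $f$ and $f'$ holomorphic sections for $\tau$ and $\tau^\vee$. Otherwise $\tau=\chi_1\times\chi_2$ with $e(\chi_1)\ge e(\chi_2)$, and we put $\chi_s=(\chi_1\nu^s,\chi_2\nu^s)$. A good section is then a sum $\sum_{j=0}^5\mathcal N_j^{-1}f^{(j)}_s$, where $f_s^{(j)}$ is a holomorphic section of $I(\chi_s^{(j)})$. The terms $j=0,5$ are the two terms of the first definition. In both cases the good sections form an $\CO$-module stable under $G_2$.

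\begin{proof}[Proof of Theorem \ref{thm:main}(3)]
By part (2) and Lemma \ref{lem:simple}, composition with $M^*$ or $\mathcal N_j$ changes $\CZ^\natural$ only by an exponential factor. So $\CZ^\natural\in\CO$ for every good section, by Proposition \ref{prop:entire} and Remark \ref{rmk:joint}.

Fix $s_0$. If $\tau$ is unitary or essentially square-integrable, one of $\rho_{s_0}$ and $\rho_{s_0}^\vee$ is positive. If $\tau$ is any irreducible principal series, some $\chi^{(j)}_{s_0}=(\chi_1',\chi_2')$ satisfies $e(\chi_1')\ge e(\chi_2')\ge0$. Indeed, the six corresponding closed Weyl chambers cover the half-plane $e(\chi_1)\geq e(\chi_2)$. Proposition \ref{prop:nonzero} therefore gives $W'$, $\phi'$ and a section of the kind stated in (3) for which $\CZ^\natural(s_0)\ne0$.

Suppose that $\CZ^\natural(W,\phi,\cdot)$ vanishes at $s_0$ on all sections of that kind. Note that $\CZ^\natural$ is continuous and invariant under $\wt\SL_2\ltimes V$. Since $\CS(F)$ is irreducible under $V$, the vanishing holds for $W$ and every $\phi'$. Since $\wt\pi$ is irreducible, it then holds for every $W'$, a contradiction. So, for our fixed $W$ and $\phi$, the functions $\CZ^\natural(W,\phi,f_s)$ form an ideal of $\CO$ with no common zero.

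For non-archimedean $F$, this ideal is $\CO$. For archimedean $F$, choose a non-zero member of the ideal. Evaluation at each of its countably many zeros is a non-zero continuous linear form on the Fr\'echet space of tuples of holomorphic sections. By Baire's theorem, a second member vanishes at none of these zeros. Two entire functions without a common zero generate the unit ideal.
\end{proof}

\begin{rmk}
For general $\tau$, the terms $j=1,\dots,4$ cannot be dropped. Let $F$ be non-archimedean, $\wt\pi=\wt I(\mu)$ and $\chi=(\mu\nu^{-1/2},\mu^{-1}\nu^{-1/2})$. For generic $\mu$, $\CL$ has a double pole at $s=0$, while \eqref{eq:polar} has at most a simple pole. Thus $\CZ_\chi^\natural=0$, and $\CZ^\natural_{s_\beta\chi}=0$ by Lemma \ref{lem:simple}. By continuity both hold for all $\mu$. For $\mu=\nu^{3/2}$ we get $\chi=(\nu,\nu^{-2})$ and $s_\beta\chi=(\nu^{-1},\nu^2)$, which define an irreducible $\tau$ and its dual. In this case $\CZ^\natural$ vanishes at $s=0$ on every section $f_s+M^*(-s)f'_{-s}$.
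\end{rmk}

\subsection{The global integral}
Let $\tau$ be unitary and let all data be unramified. The Gindikin-Karpelevich formula gives
$$M^*(-s)f^0_{-s}=\frac{b(s,\tau)}{b(-s,\tau^\vee)}f_s^0.$$
The Laurent polynomials $b(s,\tau)^{-1}$ and $b(-s,\tau^\vee)^{-1}$ are coprime, since their zeros lie in opposite half-planes. Hence $b(s,\tau)f^0_s$ is a good section. A \emph{factorizable good section} over $\BA$ is a product of local good sections, almost all equal to $b(s,\tau_v)f^0_{s,v}$.

\begin{proof}[Proof of Corollary \ref{cor:global}]
For a large finite set $S$ and $\Re(s)\gg0$, the main theorem of \cite{Zh} gives
$$I(\wt\varphi,\phi,f_s)=\CL(s)\prod_{v\in S}\CZ^\natural(W_v,\phi_v,f_{s,v}).$$
By Theorem \ref{thm:main}(3), each factor is entire and can be made equal to $1$.
\end{proof}

The archimedean components of the section obtained in this way are smooth. We do not claim that they are finite under a maximal compact subgroup.

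\section{Periods of residual representations on $G_2$}

We return to the global setting. Assume that $\omega_\tau=1$ and $L(\hf,\tau)\ne0$. Then the Eisenstein series has a simple pole at $s=\hf$; see \cite{Kim} and \cite[\S6]{Zh}. Let $\mathcal R(\hf,\tau)$ be the space of residues of the Eisenstein series of standard sections. For $R\in\mathcal R(\hf,\tau)$, put
$$\mathcal P(\wt\varphi,\phi,R)=\int_{\SL_2(k)\backslash\SL_2(\BA)}\int_{V(k)\backslash V(\BA)}\wt\varphi(g)\wt\theta_\phi(vg)R(vg)\,dv\,dg.$$

\begin{thm}\label{thm:period}
Let $\wt\pi$ be an irreducible genuine cuspidal representation of $\wt\SL_2(\BA)$. Then $\mathcal P$ is non-zero on $\wt\pi\times\CS(\BA)\times\mathcal R(\hf,\tau)$ if and only if $\wt\pi$ is globally $\psi^{-1}$-generic and either {\rm(a)} $\sigma\cong\tau$, or {\rm(b)} $\wt\pi$ is elementary. For factorizable data, unramified outside $S$, and $R=\mathrm{Res}_{s=1/2}E(\cdot,f_s)$, we have
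$$\mathcal P(\wt\varphi,\phi,R)=C\prod_{v\in S}\CZ(W_v,\phi_v,f_{1/2,v}),$$
where
$$C=\frac{\mathrm{Res}_{s=1}L^S(s,\tau\times\tau)}{\zeta_k^S(2)\,L^S(\frac52,\tau)}\ \text{ in case {\rm(a)}},\qquad C=\frac{L^S(\hf,\tau)\,\mathrm{Res}_{s=1}\zeta_k^S(s)}{2L^S(\frac52,\tau)}\ \text{ in case {\rm(b)}}.$$
\end{thm}
\begin{proof}
Since $\wt\varphi$ is rapidly decreasing, $\mathcal P=\mathrm{Res}_{s=1/2}I(\wt\varphi,\phi,f_s)$. This is zero if $\wt\pi$ is not $\psi^{-1}$-generic. Otherwise
$$I(\wt\varphi,\phi,f_s)=\frac{\CL^S(s)}{b^S(s,\tau)}\prod_{v\in S}\CZ(W_v,\phi_v,f_{s,v}).$$
The exponents of $\sigma_v$ lie in $[-\hf,\hf]$ and those of $\tau_v$ lie in $(-\hf,\hf)$. So $\CL_v$ is finite at $\hf$. By Propositions \ref{prop:entire} and \ref{prop:nonzero}, each local integral is holomorphic at $\hf$ and is non-zero there for suitable data. By continuity these data can be taken finite under the maximal compact subgroups. Thus $\mathcal P\neq0$ exactly when $\CL^S/b^S$ has a pole at $\hf$.

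If $\wt\pi$ is not elementary, then $\sigma$ is cuspidal and
$$\frac{\CL^S(s)}{b^S(s,\tau)}=\frac{L^S(s+\hf,\sigma\times\tau)\,L^S(2s+\hf,\sigma)}{L^S(s+1,\tau)\,\zeta_k^S(2s+1)\,L^S(3s+1,\tau)}.$$
The factor $L^S(s+\hf,\sigma\times\tau)$ has a pole at $\hf$ exactly when $\sigma\cong\tau^\vee\cong\tau$, and that pole is simple \cite{JS}. The other Euler products converge absolutely at $\hf$. If $\wt\pi$ is elementary, then $\sigma_v=\nu^{1/2}\oplus\nu^{-1/2}$ for $v\notin S$, and
$$\frac{\CL^S(s)}{b^S(s,\tau)}=\frac{L^S(s,\tau)\,\zeta_k^S(2s)}{L^S(3s+1,\tau)}.$$
This has a simple pole at $\hf$ because $L^S(\hf,\tau)\ne0$. Taking residues gives the two formulas.
\end{proof}

\begin{rmk}
The non-vanishing in case (a) is the application given in \cite[\S6]{Zh}. Case (b) occurs for every $\tau$ as above. Indeed, any constituent of $\omega_{\psi^{-1}}$ which is odd at a positive even number of places is cuspidal and $\psi^{-1}$-generic. So the converse of Zhang's result fails precisely for the elementary theta functions.
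\end{rmk}

\end{document}
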